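\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\Omin}{\overline{O}_{\min}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}

\title[Symplectic orbifolds with isolated singularities]{Symplectic orbifolds with isolated singularities in dimensions six and eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

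\begin{abstract}
We show that there exist irreducible symplectic orbifolds of dimensions $6$ and $8$, with second Betti numbers $17$ and $18$, whose singular loci consist of $120$ and $496$ points. They belong to the series of symplectic varieties attached by Carini to del Pezzo surfaces. For every del Pezzo surface of degree $2\le d\le 8$, we decide whether this variety is an orbifold and whether its singularities are isolated.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$. An \emph{irreducible symplectic orbifold} is a compact K\"ahler space with quotient singularities in codimension at least $4$, whose smooth locus is simply connected and has its space of holomorphic $2$-forms spanned by a symplectic form. A \emph{terminalization} of a symplectic variety is a crepant projective birational morphism onto it from a variety with $\bQ$-factorial terminal singularities.

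Our main result is an existence statement.

\begin{thm}\label{main}
There exist
\begin{enumerate}[(i)]
\item a projective irreducible symplectic orbifold of dimension $6$ with $b_2=17$, whose singular locus consists of $120$ points of type $\bC^6/\pm1$;
\item a projective irreducible symplectic orbifold of dimension $8$ with $b_2=18$, whose singular locus consists of $496$ points of type $\bC^8/\pm1$.
\end{enumerate}
\end{thm}

Irreducible symplectic orbifolds are the symplectic factors in Campana's decomposition theorem~\cite{Cam}, and they satisfy a global Torelli theorem~\cite{Men20}. Examples are hard to come by. Most of the known ones are fourfolds~\cite{Fuj,MT,FM,Men22,BGMM}, whose singularities are isolated by definition. We have found in the literature no singular example of dimension $6$ or $8$ with isolated singularities. The sixfolds classified in~\cite{BGMM} have $b_2\le 15$ or $b_2=23$. The same paper asks for an explanation of the gap $16<b_2<23$ observed among fourfolds, and Theorem~\ref{main} shows that this gap does not persist for orbifolds in dimension six.

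The varieties in Theorem~\ref{main} are obtained as follows. Let $T$ be a del Pezzo surface of degree $d$, and let $\pi:S\to T$ be the double cover branched along a smooth curve $B\in|-2K_T|$. Then $S$ is a $K3$ surface. Let $\imath$ be the covering involution and put $H=\pi^*(-K_T)$. The moduli space $M$ of $H$-semistable sheaves on $S$ with Mukai vector $(0,H,0)$ has dimension $2d+2$. It carries the symplectic involution
$$D:F\mapsto \imath^*\mathcal{E}xt^1(F,\cO_S),$$
called the \emph{Prym involution}. Let $\Omin$ denote the closure of the minimal nilpotent orbit of $\mathfrak{so}_8$. It is a cone of dimension $10$ with an isolated singularity.

\begin{thm}\label{sing}
Assume that $2\le d\le 8$ and that $(T,B)$ is very general. Let $X\to M/D$ be a terminalization.
\begin{enumerate}[(i)]
\item If $d=2$ or $3$, the singular locus of $X$ consists of $2^{d+1}(2^{d+2}-1)$ points of type $\bC^{2d+2}/\pm1$.
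\item If $d=4$, it consists of $2016$ points of type $\bC^{10}/\pm 1$ and $40$ points of type $\Omin$.
\item If $d\ge5$, then $X$ has a point of type $\Omin\times\bC^{2d-8}$.
\end{enumerate}
In particular, $X$ is an orbifold if and only if $d\le3$, and its singularities are isolated if and only if $d\le4$.
\end{thm}

Involutions of this kind were introduced by Markushevich and Tikhomirov~\cite{MT} and by Arbarello, Sacc\`a and Ferretti~\cite{ASF}, who studied their fixed loci. The varieties $X$ are due to Carini~\cite{Car}. He proved that for $1\le d\le 9$ they are singular irreducible symplectic varieties, with second Betti numbers running from $16$ to $24$. Our contribution is the description of their singularities. Note that $M$ itself has non-quotient singularities for $d\ge2$, and that for $d=3$ they are not isolated. The point of Theorem~\ref{sing}(i) is that they all disappear on $X$.

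The explanation is local. For $k\ge2$, let $V_1,\dots,V_k$ be copies of $\bC^2$ with its area form $\wedge$, and set
$$N_k=\Big\{(a_i,b_i)_i\in\prod_{i=1}^k V_i^2 \ \Big|\ a_1\wedge b_1=\dots=a_k\wedge b_k\Big\}.$$
The torus $G_k=\{\tau\in(\bC^*)^k\mid\prod\tau_i=1\}$ acts by $(a_i,b_i)\mapsto(\tau_ia_i,\tau_i^{-1}b_i)$. Exchanging $a_i$ and $b_i$ for all $i$ gives an involution $\delta$ of $Y_k=N_k/\!/G_k$. Put $Z_k=Y_k/\delta$. Let $\wt Z_k$ be the quotient by $\delta$ of the blow-up of $Y_k$ along the fixed subscheme of $\delta$.

\begin{thm}\label{local}
The varieties $\wt Z_2$ and $\wt Z_3$ are smooth. The variety $\wt Z_4$ has exactly one singular point, of type $\Omin$. In the three cases the exceptional divisor of $\wt Z_k\to Z_k$ is irreducible, and the vectors $a_i,b_i$ are all non-zero at a general point of its image.
\end{thm}

For $k=2$ this is the local model of O'Grady's resolution~\cite{LS}. The decisive affine charts of $\wt Z_2$, $\wt Z_3$ and $\wt Z_4$ turn out to be $T^*\SL_2$, $\bC^8$ and $\Omin$. These are the varieties that Moore and Tachikawa~\cite{MoT} attach to $\SL_2$ and to a sphere with $2$, $3$ and $4$ punctures.

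Section~\ref{remarks} describes the strictly semistable sheaves in $M$ and the stable fixed points of $D$. Theorem~\ref{local} is proved in Section~\ref{prooflocal}. In Section~\ref{global}, we show that $(Y_k,\delta)$ is a local model of $(M,D)$ and deduce Theorems~\ref{sing} and~\ref{main}.

\section{Remarks on the Prym involution}\label{remarks}

From now on $2\le d\le 8$ and $(T,B)$ is very general. In particular $\Pic(S)=\pi^*\Pic(T)$, and the union of $B$ with the lines of $T$ is a normal crossing divisor. Let $R\in|H|$ be the ramification curve and $w$ its equation. For any divisor $A$ on $T$ we have
\begin{equation}\label{sections}
H^0(S,\pi^*A)=H^0(T,A)\oplus w\cdot H^0(T,A+K_T).
\end{equation}
So the fixed locus of $\imath$ in $|H|=\bP^{d+1}$ consists of the hyperplane $|-K_T|$ and the point $R$. The support map $M\to|H|$ intertwines $D$ and $\imath$. If $L$ is a line bundle on a smooth curve $C\subset S$, then $D(L)=\imath^*(K_C\otimes L^{-1})$.

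We need the following known results.

\begin{thm}[\cite{AS,Yos,Mat}]\label{known}
Let $C$ be a primitive effective class on $S$, let $v=(0,C,0)$, and let $M(v)$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. Assume that it contains a stable sheaf.
\begin{enumerate}[(i)]
\item The germ of $M(v)$ at a polystable sheaf $F$ is isomorphic to the germ at $0$ of $\mu^{-1}(0)/\!/\Aut(F)$, where $\mu:\Ext^1(F,F)\to\Ext^2(F,F)$ is the Yoneda square.
\item There is a morphism $\wt M(v)\to M(v)$ which is an isomorphism over the stable locus, where $\wt M(v)$ is a point or a projective irreducible symplectic manifold. All fibers of the support map $\wt M(v)\to|C|$ are Lagrangian.
\item If $C^2>0$, the Mukai homomorphism $v^\perp\to H^2(\wt M(v),\bZ)$ is an isomorphism.
\end{enumerate}
\end{thm}

Here $\wt M(v)$ is obtained by tensoring with $H$, which preserves stability, and then perturbing the polarization. We write $M^s$ for the stable locus of $M$.

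We call a point $F=F_1\oplus\dots\oplus F_k$ of $M$, with $k\ge 2$, \emph{nodal} if it has the following form. There is a cycle $A=A_1+\dots+A_k\in|-K_T|$ of smooth rational curves such that $A+B$ has normal crossings, and $F_i$ is a line bundle with $\chi(F_i)=0$ on the smooth curve $C_i=\pi^{-1}(A_i)$. Since $C_i$ is a double cover of $\bP^1$ and $\deg F_i=g(C_i)-1$, we have $F_i\otimes\imath^*F_i\simeq K_{C_i}$. Hence $D(F_i)\simeq F_i$, and nodal points are fixed by $D$.

\begin{lem}\label{strata}
Assume that $d\le4$. Let $F=F_1\oplus\dots\oplus F_k\in M\setminus M^s$, with each $F_i$ stable. Then $k\le d$, and $F$ is a limit of nodal points obtained by deforming the $F_i$. Moreover $(M,F)\simeq(Y_k\times\bC^{2d-2k},0)$, and the deformations of the $F_i$ correspond to $\{0\}\times\bC^{2d-2k}$.
\end{lem}

\begin{proof}
A proper subcurve of a member of $|H|$ has class $\pi^*A'$ with $-K_T\cdot A'<d$. Then $H^0(A'+K_T)=0$, so by~\eqref{sections} the subcurve is a pull-back. Thus a non-integral member of $|H|$ is of the form $\pi^{-1}(A)$ with $A\in|-K_T|$, and its components are the preimages of those of $A$. Every $A\in|-K_T|$ is reduced, because $T$ is a smooth complete intersection or a double plane branched along a smooth quartic.

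It follows that the $F_i$ are pairwise distinct and supported on curves $\pi^{-1}(A_i)$, where $A=\sum A_i$ and each $A_i$ is connected. In particular $k\le d$. As $h^1(\cO_{A_i})=h^0(K_T+A_i)=0$, adjunction gives $A_i\cdot(A-A_i)=2$. Since $A$ is connected, the intersection graph of the $A_i$ is a cycle. We have $\dim\Ext^1(F_i,F_j)=2A_i\cdot A_j$ for $i\ne j$, so Theorem~\ref{known}(i) gives the last assertion.

Suppose that $A_i$ is not a line. It is connected and its components have self-intersection at least $-1$, so it is nef, hence base point free. A general member of $|A_i|$ is then a smooth rational curve of degree $2$ or $3$, and general choices of these curves give a cycle having normal crossings with $B$. In all cases the class of $A_i$ is primitive. By Theorem~\ref{known}(ii) the support map is open at $F_i$, so we can deform $F$ to a nodal point.
\end{proof}

We will see in Section~\ref{prooflocal} that $Y_k$ is normal of dimension $2k+2$ and singular at the origin. So for $d\le4$, the variety $M$ is normal and $\wt M\to M$ is a symplectic resolution. Its singular locus is $M\setminus M^s$, which has codimension at least $6$ and is fixed pointwise by $D$.

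\begin{pro}\label{fixed}
Assume that $d\le4$. The fixed locus of $D$ in $M^s$ is the disjoint union of an irreducible subvariety of codimension $2$ and of $2^{d+1}(2^{d+2}-1)$ points.
\end{pro}

\begin{proof}
Let $F$ be a stable sheaf with an isomorphism $\phi:F\to D(F)$. View $\phi$ as a pairing $K\to\cO_S[1]$, where the complex $K=F\otimes^L\imath^*F$ is $\imath$-linearized by exchanging the factors. As $F$ is simple, the pairing is either invariant or anti-invariant. If $F$ is not supported on $R$, then $F_{|R}$ has finite length and $\phi$ restricts to a perfect $\cO_R$-bilinear form
\begin{equation}\label{form}
F_{|R}\times F_{|R}\to\bC(R)/\cO_R.
\end{equation}
This form is symmetric for one of the two signs and alternating for the other. We call a stable fixed sheaf \emph{even} if it has the first sign and \emph{odd} otherwise. A non-zero cyclic module carries no perfect alternating form. So $F$ is even as soon as it is invertible on its support at one of the points where this support meets $R$ properly.

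We first compute the trace of $dD$ on $T_FM=\Ext^1(F,F)$. Adjunction with respect to $\phi$ is an anti-involution $\dagger$ of the graded algebra $\Ext^*(F,F)$, and $dD=-\dagger$ on $\Ext^1$. It is the identity on $\Ext^0$. It is also the identity on $\Ext^2$, because $D$ is symplectic. The map $\phi$ identifies $\Ext^*(F,F)$ with $H^{*-1}(S,K)$, and under this identification $\dagger$ is the action of $\imath$, up to a sign depending only on the parity of $F$.

The character of $\imath$ on $K_{|R}$ is the Adams operation $\psi^2$ applied to the derived restriction of $F$. It has rank $0$ and degree $2H\cdot R=4d$. Since $\imath$ acts by $-1$ on the normal bundle of $R$, the holomorphic Lefschetz formula gives
$$\sum_j(-1)^j\tr\big(\imath\mid H^j(S,K)\big)=\frac{4d}{2}=2d.$$
Hence $2+\tr(dD)=\pm2d$, with opposite signs for the two parities. As $\dim M=2d+2$, the fixed locus has codimension $2$ at $F$ for one parity, and $F$ is isolated for the other.

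Over a smooth curve $C=\pi^{-1}(A)$, the fixed sheaves are the line bundles $L$ with $L\otimes\imath^*L\simeq K_C$. They are even. As $C\to A$ is ramified, they form a torsor under the Prym variety, which is connected of dimension $d$. So the even sheaves form a smooth symplectic subvariety of pure dimension $2d$, and the odd sheaves are the isolated fixed points. The fibers of the even locus over $|-K_T|=\bP^d$ are isotropic, hence of dimension at most $d$. Each of its components therefore dominates $\bP^d$, and the even locus is irreducible.

It remains to count the isolated points. The fixed sheaves supported on $R$ are the $2^{2d+2}$ theta characteristics of this curve of genus $d+1$, and they are isolated. Now let $F$ be odd with support $C=\pi^{-1}(A)$. The form~\eqref{form} is alternating, so each stalk of $F_{|R}$ has even length. In other words $A_{|B}=2\Delta$ for an effective divisor $\Delta$. Restriction identifies $|-K_T|$ with $|K_B|$, so such curves $A$ correspond to the effective divisors of theta characteristics of $B$.

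The curve $B$ is general of genus $d+1$. Indeed, starting from a general such curve, we can take for $T$ a general intersection of two quadrics containing $B$ if $d=4$, and a general cubic containing $B$ if $d=3$. If $d=2$ and $B=\{f=0\}\subset\bP^2$, we take $T=\{x^2=q^2+f\}$ with $q$ a general quadratic form, and embed $B$ by $x=q$. Hence there are $2^d(2^{d+1}-1)$ divisors $\Delta$, one for each odd theta characteristic, and they are reduced (see~\cite{FV}). Moreover each $A$ is smooth. For $d=3,4$ this follows from Bertini's theorem by varying $T$, since the base scheme $2\Delta$ is curvilinear. For $d=2$, the equation of $A$ is $x^2=q^2+g^2$, where $g^2$ is the restriction of $f$ to a bitangent.

Fix such a curve $A$. By the proof of Lemma~\ref{strata}, $C$ is integral. It has $d$ nodes, all on $R$, and its normalization $\nu:\wt C\to C$ is an elliptic curve which is an \'etale double cover of $A$. Let $\eta\in\Pic^0(A)$ define this cover. An odd sheaf on $C$ is not invertible at any node, so it is $\nu_*L$ with $L\in\Pic^0(\wt C)$. As $\imath$ acts on $\wt C$ by a translation, $\nu_*L$ is fixed by $D$ exactly when $L^2$ is trivial. Two of these four line bundles have norm $\cO_A$ and two have norm $\eta$. The linearized bundle $L\otimes\imath^*L$ is the pull-back of $\Nm(L)$, so the two norms give opposite parities. Thus $C$ supports exactly two odd sheaves, and the total number of isolated points is
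$$2^{2d+2}+2\cdot2^d(2^{d+1}-1)=2^{d+1}(2^{d+2}-1).$$
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{prooflocal}

We start with a factoriality statement.

\begin{lem}\label{fact}
The variety $Y_k$ is normal of dimension $2k+2$. For every $m\ge0$, the completed local ring of $Z_k\times\bC^m$ at the origin has torsion class group.
\end{lem}

\begin{proof}
The scheme $N_k$ is a complete intersection of dimension $3k+1$. It is singular only where two of the pairs $(a_i,b_i)$ vanish, which happens in codimension $7$. So $N_k$ is normal. The torus $G_k$ acts freely with closed orbits where no $a_i$ or $b_i$ vanishes, and the first assertion follows.

By Grothendieck's theorem~\cite[XI.3.14]{SGA2}, the completed local ring $\mathcal R$ of $N_k\times\bC^m$ at the origin is factorial. The group $\Gamma=G_k\rtimes\langle\delta\rangle$ is reductive. Its characters have order at most $2$, because $\delta$ inverts $G_k$. Let $\mathfrak p\subset\mathcal R^\Gamma$ be a prime of height one. Factor a non-zero element of $\mathfrak p$ in $\mathcal R$, and group the prime factors into $\Gamma$-orbits. The product over one orbit generates a $\Gamma$-stable ideal, so up to a unit it is a semi-invariant. Its square is then invariant. One of these squares $g$ lies in $\mathfrak p$. The zero set of $g$ in $\operatorname{Spec}\mathcal R^\Gamma$ is the image of a single prime divisor, so it is irreducible, and it equals $V(\mathfrak p)$.
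\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
A monomial is $G_k$-invariant exactly when $\deg_{a_i}-\deg_{b_i}$ is independent of $i$. So $\bC[Y_k]$ is generated by the coordinates of
$$z=a_i\wedge b_i,\qquad y_i=a_ib_i\in\Sym^2V_i,\qquad P=\bigotimes_i a_i,\qquad Q=\bigotimes_i b_i.$$
The functions $z$ and $y_i$ give $3k+1>2k+2$ independent elements of lowest positive degree, so $Y_k$ is singular at the origin.

The tensors $y_i$ and $P+Q$ are $\delta$-invariant, while $z$ and $P-Q$ are anti-invariant. The latter generate the ideal of the fixed subscheme. Hence $\wt Z_k$ is covered by affine charts indexed by $n$, where $n$ is $z$ or a coordinate of $P-Q$. The ring of the chart is generated by
\begin{equation}\label{gens}
y_i,\qquad P+Q,\qquad n^2,\qquad z/n,\qquad (P-Q)/n.
\end{equation}

\emph{The charts given by $P-Q$.} Let $e,f$ be a basis of $\bC^2$ with $e\wedge f=1$. These charts are permuted by elements of $\SL_2^k$, so we may take for $n$ the coefficient of $e^{\otimes k}$. On a dense open subset of $N_k$, write $a_i=\alpha_i(e+x_if)$ and $b_i=\beta_i(e+x_i'f)$. Put $p=\prod\alpha_i$ and $q=\prod\beta_i$. The coordinates of $P$ and $Q$ are
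$$P_I=p\prod_{i\in I}x_i,\qquad Q_I=q\prod_{i\in I}x'_i,\qquad I\subset\{1,\dots,k\},$$
and $n=p-q$. The $2k+2$ functions
$$m_i=\alpha_i\beta_i,\qquad r_i=\frac{px_i-qx_i'}{n},\qquad\theta=p+q,\qquad\xi=\frac zn$$
occur in~\eqref{gens}. We claim that all the generators~\eqref{gens} are polynomials in them.

From $z=m_i(x_i'-x_i)$ we get
$$x_i=r_i+\frac{q\xi}{m_i},\qquad x_i'=r_i+\frac{p\xi}{m_i},\qquad pq=\prod_i m_i.$$
The unipotent subgroup $e\mapsto e+c_if$, $f\mapsto f$ of $\SL_2^k$ translates the $r_i$ and fixes $m_i$, $\theta$, $\xi$ and $n$. It acts on the span of~\eqref{gens} by matrices which are polynomial in the $c_i$. So it suffices to check the claim where all the $r_i$ vanish. There we have
$$y_i=m_i\,e^2+\theta\xi\,ef+\xi^2\Big(\prod_{j\ne i}m_j\Big)f^2,\qquad n^2=\theta^2-4\prod_im_i,$$
and for $I\neq\emptyset$,
$$P_I\pm Q_I=\xi^{|I|}\Big(\prod_{j\notin I}m_j\Big)\big(q^{|I|-1}\pm p^{|I|-1}\big).$$
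Both $p^j+q^j$ and $(p^j-q^j)/(p-q)$ are polynomials in $p+q$ and $pq$. This proves the claim. As $\dim\wt Z_k=2k+2$, the chart is the affine space $\bC^{2k+2}$.

\emph{The chart given by $z$.} Call it $W$, and put $\Psi=(P-Q)/z$. The discriminant of $y_i$ is $z^2$. Let $y_i$ act on $V_i$ by $c\mapsto(c\wedge b_i)a_i+(c\wedge a_i)b_i$. Then $a_i$ and $b_i$ are eigenvectors with eigenvalues $z$ and $-z$, so
$$y_i\cdot\Psi=P+Q.$$
Thus $(y_1,\dots,y_k,\Psi)$ is a closed embedding of $W$ in $\bigoplus\Sym^2V_i\oplus\bigotimes V_i$.

If $k=2$, then $\Psi$ is a $2\times2$ matrix of determinant $-1$, and the equation $y_1\cdot\Psi=y_2\cdot\Psi$ expresses $y_2$ in terms of $y_1$ and $\Psi$. So $W$ is closed in $\{\det=-1\}\times\Sym^2V_1$. Both have dimension $6$, so they are equal and $W$ is smooth.

If $k=3$, contracting $\Psi\otimes\Psi$ with the area forms of $V_2$ and $V_3$ gives $-(a_1\otimes b_1+b_1\otimes a_1)$. So $y_1$ is a quadratic function of $\Psi$, and likewise $y_2$ and $y_3$. Hence $W$ is closed in $V_1\otimes V_2\otimes V_3$, and by dimension $W=\bC^8$.

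If $k=4$, the ambient space is the $\SL_2^4$-module
$$\mathfrak{so}_8=\bigoplus_i\mathfrak{sl}(V_i)\oplus(V_1\otimes V_2\otimes V_3\otimes V_4).$$
Where $z\ne0$ we can write $(a_i,b_i)=\sqrt z\,(g_ie,g_if)$ with $g=(g_i)\in\SL_2^4$. Then
$$(y,\Psi)=z\cdot g\big(h,\ e^{\otimes4}-f^{\otimes4}\big),\qquad h=(ef,\dots,ef).$$
The tensors $e^{\otimes4}$ and $f^{\otimes4}$ are root vectors for two opposite roots, and $h$ is a non-zero multiple of the corresponding coroot. For a suitable $\lambda\ne0$, the element $h+\lambda(e^{\otimes4}-f^{\otimes4})$ of this root $\mathfrak{sl}_2$ is nilpotent, so it lies in the minimal orbit. Therefore $(y,\lambda\Psi)$ is a closed embedding of $W$ in $\Omin$. Both have dimension $10$, so $W\simeq\Omin$.

\emph{The exceptional divisor.} It has pure dimension $2k+1$. Its points outside the charts given by $P-Q$ lie in $W$ and satisfy $\Psi=0$ and $z^2=0$. All the $y_i$ are degenerate there, so these points form a set of dimension at most $2k$. Each component is stable under the connected group $\SL_2^k$, so it meets the first chart. In that chart the exceptional divisor is $\theta^2=4\prod m_i$. It is irreducible, and at its general point all the $m_i$ are non-zero, hence so are the $a_i$ and $b_i$.
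\end{proof}

\begin{rem}\label{link}
The variety $\Omin$ is the cone over the Grassmannian of isotropic planes in $\bC^8$, embedded by the generator of its Picard group. So it is factorial, and its link is simply connected with $H^2=0$ (see also~\cite{Bea}). In particular $\Omin\times\bC^m$ is not a quotient singularity.
\end{rem}

\section{Singularities of the terminalization}\label{global}

We now identify the involution $D$ near the strictly semistable sheaves, and then apply Theorem~\ref{local}.

\subsection{A local normal form for $D$}

\begin{pro}\label{normal}
Let $F\in M$ be a nodal point with $k$ summands. The formal neighborhood of $F$ in $M$, with the involution $D$, is isomorphic to that of the origin in $Y_k\times\bC^{2d-2k}$, with the involution $\delta\times\mathrm{Id}$. If $d\le4$, the same holds for every polystable $F\in M$ with $k\ge2$ stable summands.
\end{pro}

\begin{proof}
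Let $q_i\in A_i\cap A_{i+1}$, for $i\in\bZ/k$, be the nodes of $A$. The nodes of $C=\pi^{-1}(A)$ are the two preimages $p_i$ and $p_i'$ of each $q_i$. Let $a_0$ be an equation of $A$. The curves near $C$ in $|H|$ have equations $\pi^*(a_0+a)+zw$, with $z\in\bC$ and $a$ in a complement of $\bC a_0$ in $H^0(-K_T)$. The involution $\imath$ acts by $(a,z)\mapsto(a,-z)$.

Let $t_i$ be a smoothing parameter of the node $p_i$. Its linear part is a non-zero multiple of $a(q_i)+z\,w(p_i)$, and $w(p_i)\ne0$. Separating the even and odd parts of $t_i$ in $z$ and dividing by a unit, we may assume that $t_i=s_i+z$ with $s_i$ invariant. Then $s_i-z$ is a smoothing parameter of $p_i'$. The evaluation map $H^0(-K_T)\to\bigoplus\bC_{q_i}$ is surjective, since $H^1(\cO_T)=0$ and each $-K_{T|A_i}-q_{i-1}-q_i$ has degree at least $-1$. So $s_1,\dots,s_k,z$ are part of a system of coordinates on $|H|$.

Taking Fitting supports identifies the deformations of $F$ on $S$ with those of the pair $(C\subset S,F)$. The sheaf $F$ is torsion free of rank one on $C$, and it is not invertible at any of the $2k$ nodes. By~\cite{CKV}, the deformations of such a pair are smooth over the space obtained from the deformations of the curve by factoring the smoothing parameter of each node as $uv$. The ideal $(u,v)$ defines the locus where the sheaf stays non-invertible at that node. An automorphism $(\lambda_i)\in\Aut(F)=(\bC^*)^k$ multiplies $u$ by $\tau_i=\lambda_i/\lambda_{i+1}$ and $v$ by $\tau_i^{-1}$ at both $p_i$ and $p'_i$, and it fixes the remaining coordinates. So the miniversal deformation ring of $F$ is
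\begin{equation}\label{hull}
\mathcal R=\bC[[u_i,v_i,u_i',v_i',s_i,z,\zeta]]\big/\big(u_iv_i-s_i-z,\ u_i'v_i'-s_i+z\big),
\end{equation}
where $\zeta$ denotes $2d-2k$ coordinates for the deformations of the summands. The completed local ring of $M$ at $F$ is $\mathcal R^{G_k}$.

Choose isomorphisms $F_i\simeq D(F_i)$. As $F_i$ is invertible on $C_i$, they all have the same sign, by the argument following~\eqref{form}. Their sum therefore lifts $D$ to an involution of the deformation functor, and this involution inverts $G_k$. Apply the existence and uniqueness of equivariant miniversal deformations~\cite{Rim} to the quotient by $D$ of the stack of sheaves. This extends the action of $G_k$ on $\mathcal R$ to $G_k\rtimes\langle D\rangle$, compatibly with the action of $\imath$ on $|H|$.

The involution $D$ exchanges the ideals $(u_i,v_i)$ and $(u_i',v_i')$. The generators $D^*u_i$ and $D^*v_i$ of the second ideal have weights $\tau_i^{-1}$ and $\tau_i$, and their product is $s_i-z$. Substituting them for $v_i'$ and $u_i'$ defines a surjective endomorphism of $\mathcal R$, which is an automorphism as $\mathcal R$ is Noetherian. So we may assume in~\eqref{hull} that $v_i'=D^*u_i$ and $u_i'=D^*v_i$. Since $D$ fixes all nodal points, we may also replace $\zeta$ by $(\zeta+D^*\zeta)/2$. Now put
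$$a_i=(u_i,u_i'),\qquad b_i=(v_i',v_i).$$
After eliminating the $s_i$, the equations~\eqref{hull} read $a_i\wedge b_i=2z$. The involution $D$ exchanges $a_i$ with $b_i$ and fixes $\zeta$. This proves the first assertion.

Assume now that $d\le4$, and let $F$ be any point of $M\setminus M^s$. By~\cite[Theorem 2.3]{Kal}, the iterated singular loci stratify $M$ by smooth symplectic Poisson subvarieties. Let $\Sigma$ be the stratum containing $F$. By Lemma~\ref{strata}, it contains nodal points with $k$ summands arbitrarily close to $F$. Since $D$ fixes $\Sigma$ pointwise, every local function on $\Sigma$ extends to a $D$-invariant function on $M$. The Hamiltonian flows of these functions commute with $D$ and act transitively on $\Sigma$ near $F$. So the germ of $(M,D)$ at $F$ is isomorphic to its germ at a nodal point with $k$ summands.
\end{proof}

\subsection{Proof of Theorems~\ref{sing} and~\ref{main}}

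Let $\Pi\subset M$ be the fixed subscheme of $D$ with its isolated points removed, and set
$$X'=(\mathrm{Bl}_\Pi M)/D.$$
Blowing up commutes with completion. So over a point as in Proposition~\ref{normal}, the morphism $X'\to M/D$ is formally isomorphic to $\wt Z_k\times\bC^{2d-2k}\to Z_k\times\bC^{2d-2k}$.

\begin{lem}\label{unique}
Let $F$ be as in Proposition~\ref{normal}, with $k\le4$. Every terminalization $X$ of $M/D$ is isomorphic to $X'$ over a neighborhood of the image of $F$.
\end{lem}

\begin{proof}
We work over the local ring of $M/D$ at this point. Its class group is torsion by Lemma~\ref{fact}. By Theorem~\ref{local}, $X'$ is normal and has a single exceptional divisor $E$, whose general point lies over $M^s$. There $D$ is a symplectic involution of a smooth variety. Its fixed locus is $\{z=0,\ P=Q\}$, which has codimension $2$: when $z=0$ and no $a_i$ or $b_i$ vanishes, $P$ and $Q$ are proportional. So at the general point of $E$, we are resolving a family of $A_1$ singularities, and $X'\to M/D$ is crepant. It is terminal by Theorem~\ref{local}.

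Being crepant and terminal, $X$ and $X'$ are isomorphic in codimension one. On each of them, a relatively ample divisor is $\bQ$-linearly equivalent to a multiple of $E$, which must be negative. So both are the $\mathrm{Proj}$ of the section ring of $-E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}]
Assume first that $d\le4$. By Proposition~\ref{fixed}, $M^s/D$ has transversal $A_1$ singularities along a smooth subvariety of codimension $2$, and $2^{d+1}(2^{d+2}-1)$ further singular points of type $\bC^{2d+2}/\pm1$. These points are $\bQ$-factorial and terminal. So $X=X'$ over $M^s/D$, and they are the only singular points there.

Over the remaining points, $X=X'$ by Lemma~\ref{unique}. By Theorem~\ref{local}, $X$ is smooth over the sheaves with two or three summands. It has one singular point, of type $\Omin$, over each sheaf with four summands. As $k\le d$, this proves (i).

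If $d=k=4$, the $A_i$ form a quadrilateral of lines and $F_i=\cO_{\bP^1}(-1)$. Conversely, a quadrilateral of lines has degree $4$ and self-intersection $4$, so it is anticanonical by the Hodge index theorem. Each of the $16$ lines of $T$ is disjoint from $10$ others, and two disjoint lines are both met by exactly two lines. So there are $16\cdot10/4=40$ quadrilaterals. This proves (ii).

Now let $5\le d\le8$. Then $|-K_T|$ contains a cycle of four smooth rational curves. For $d=8$, take the toric boundary. For $d\le7$, write $T$ as the blow-up of $\bP^1\times\bP^1$ at $8-d$ points. Choose two members of each ruling so that each point lies on exactly one of the four curves, and take their strict transforms. After moving the components which are not lines, the cycle has normal crossings with $B$. So $M$ has a nodal point with $k=4$, and (iii) follows from Lemma~\ref{unique} and Theorem~\ref{local}. The last assertion follows from Remark~\ref{link}.
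\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $d=2$ or $3$. By Theorem~\ref{sing}, $X$ is a projective symplectic orbifold with the stated dimension and singularities. For the reader's convenience, we check the remaining properties directly (compare~\cite{Car}).

Let $M^\circ$ be $M^s$ with the isolated fixed points removed, and let $X^\circ=(\mathrm{Bl}_\Pi M^\circ)/D$. The complement of $X^\circ$ in $X$ has codimension at least $2$, by Theorem~\ref{local}. The same holds for the complement of $M^\circ$ in $\wt M$, because symplectic resolutions are semismall~\cite[Lemma 2.11]{Kal}. So $\mathrm{Bl}_\Pi M^\circ$ is simply connected and has a unique holomorphic $2$-form up to scalar. As $D$ has fixed points on it, $X^\circ$ is simply connected too. Hence $X$ is an irreducible symplectic orbifold.

Since $\Pi\cap M^\circ$ is irreducible, we have
$$b_2(X)=b_2(X^\circ)=1+\dim H^2(M^\circ,\bQ)^D.$$
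Identify $H^2(M^\circ,\bQ)$ with $v^\perp\otimes\bQ$ by Theorem~\ref{known}(iii), where $v=(0,H,0)$. By Grothendieck duality applied to a quasi-universal family, $D$ acts as $(r,\ell,s)\mapsto(r,-\imath^*\ell,s)$. The invariant part is the sum of $H^0(S)$, $H^4(S)$ and the $\imath$-anti-invariant part of $H^2(S)$. Its dimension is $2+22-(10-d)=14+d$. Therefore $b_2(X)=15+d$.
\end{proof}

\begin{rem}
Our argument does not treat $T=\bP^2$. A plane cubic has at most three components, so the obstruction of Theorem~\ref{sing}(iii) does not occur. On the other hand a cubic may be non-reduced. The corresponding sheaves can have non-abelian automorphism groups, and Proposition~\ref{normal} does not apply to them.
\end{rem}

\end{document}
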